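\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,tikz,stmaryrd}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\iinter}[1]{\llbracket #1\rrbracket}
\newcommand{\sky}{\mathrm{skyline}}
\newcommand{\shU}{\mathord{\uparrow}}
\newcommand{\shL}{\mathord{\nwarrow}}
\newcommand{\shR}{\mathord{\nearrow}}

\title{A parity proof of combinatorial universality in three-speed ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ particles on the line, separated by fixed distances placed in uniformly random order, which move with independent symmetric velocities in $\{-1,0,+1\}$ and annihilate in pairs. Haslegrave and Tournier proved that the skyline of this system, which records the survivors and the annihilating pairs over which no other particle passes, has the same law for every choice of distances. We give a short proof of their theorem. All skylines but three reduce to smaller systems, so by induction the total probability of these three does not depend on the distances. If $n$ is even, only one of the three can occur; if $n$ is odd, only the other two can, and they are mirror images. The same argument yields the known formulae for the law of the skyline, and the critical density $1/4$.
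\end{abstract}

\maketitle

\section{Introduction}

In ballistic annihilation, a model of reaction kinetics going back to Elskens and Frisch~\cite{EF}, particles travel along the line at constant random velocities and destroy each other when they meet. The best understood case beyond two velocities is the one where a particle is static with probability $p$, and otherwise moves left or right at unit speed with equal probability. Krapivsky, Redner and Leyvraz~\cite{KRL} and Droz, Rey, Frachebourg and Piasecki~\cite{DRFP} predicted that static particles can survive forever exactly when $p>1/4$. Haslegrave, Sidoravicius and Tournier~\cite{HST} proved this for arbitrary i.i.d.\ interdistances. They also found that the index of the first particle to reach the origin has a law that is unaffected by the distribution of the interdistances.

A comparable phenomenon occurs in the bullet problem. There Broutin and Marckert~\cite{BM} fixed generic lists of speeds and firing delays, shuffled them, and showed that the law of the number of surviving bullets depends only on the number fired. Haslegrave and Tournier~\cite{HT} brought shuffled distances into the three-speed model, and proved universality for a much finer object, the \emph{skyline}.

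Two proofs are given in~\cite{HT}. The first, adapted from~\cite{HST}, is a simultaneous induction on five sequences of probabilities. It distinguishes the possible fates of the first particle, symmetrizes a race between two particles towards a static one, and tracks the particle that is freed when the first one is inserted. It ends by writing the probability of a skyline as a product over its blocks. The second proof moves the vector of distances across the hyperplanes on which triple collisions occur, and matches configurations by nested reversals. The later universality theorem of Cruzado Padr\'o, Junge and Reeves~\cite{CJR} for coalescing particles follows the first scheme, and we know of no other proof.

In this article we show that the product formula, which is the last step of the first proof, can replace all the steps before it. Since probabilities sum to one, it gives one equation for each number $n$ of particles. This equation has three new unknowns, which parity and reflection reduce to one. We never have to decide which of two particles reaches a static one first, and no recursion needs to be computed.

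The ingredients are not new. The skyline comes from~\cite{HST,HT}, the product formula and the parity constraints are both noted in~\cite{HT}, and reflection is used in all the three-speed proofs above. Our contribution is the observation that these facts already determine the law. The reasoning resembles the derivation of Sparre Andersen's theorem for symmetric random walks from the Wiener--Hopf factorization (see~\cite[Chapters XII and XVIII]{Feller}). Everything we use is proved below.

\section{Definitions and statements}

\subsection{Fixed lengths}
The model is that of~\cite{HT}. Write $\iinter{a,b}=\{a,a+1,\ldots,b\}$. Fix $p\in[0,1]$, an integer $n\ge1$ and lengths $\ell=(\ell_1,\ldots,\ell_n)\in(0,\infty)^n$. Take the following random variables, all independent:
\begin{itemize}
\item velocities $v_1,\ldots,v_n$, each equal to $-1,0,+1$ with probabilities $\frac{1-p}2,p,\frac{1-p}2$;
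\item spins $s_1,\ldots,s_n$, each uniform on $\{-1,+1\}$;
\item a uniform permutation $\sigma$ of $\iinter{1,n}$.
\end{itemize}
Particle $\bullet_i$ starts from $x_i=\ell_{\sigma(1)}+\cdots+\ell_{\sigma(i)}$ and keeps velocity $v_i$ as long as it lives. When exactly two particles meet, they annihilate each other. When three meet, the middle one is a static particle $\bullet_i$; the particle of velocity $s_i$ then carries on, and the other two annihilate each other. A particle that is never annihilated is a \emph{survivor}.

\subsection{Random lengths}
The same dynamics can be run with infinitely many particles, started from $x_i=\ell_1+\cdots+\ell_i$, where the $\ell_i$ are positive, i.i.d., and independent of the velocities and spins. We then let $A$ be the least index of a particle that reaches $0$, with $A=\infty$ if there is none. This setting appears only in Corollary~\ref{cor:phase}.

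\subsection{Notation and basic facts}
We write $\bullet_i\sim\bullet_j$ if these two particles annihilate each other, and call them a \emph{pair}. The system \emph{restricted} to a set $I$ of indices is obtained by deleting all other particles at time $0$. Three facts follow directly from the collision rule.
\begin{itemize}
\item[(F1)] \emph{The particles between the members of a pair are paired among themselves, and the velocities of the survivors are nondecreasing from left to right.} Indeed, living particles keep their order, only neighbors among them can annihilate each other, and two survivors never meet.
\item[(F2)] \emph{If $\bullet_i\sim\bullet_j$ with $i<j$, then neither particle leaves $[x_i,x_j]$.} Indeed, $v_i\ge0\ge v_j$.
\item[(F3)] \emph{Deleting some pairs and some survivors does not change the fate of the other particles.} Indeed, the remaining trajectories still obey the collision rule, because a triple collision deprived of the particle that carries on is an ordinary collision of the same pair.
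\end{itemize}

\subsection{Skyline}
An interval $I=\iinter{L,R}$ is a \emph{block} if none of its particles is paired with a particle outside $I$, and it satisfies one of the conditions below, which defines its \emph{shape}.
\begin{center}
\begin{tabular}{cl}
Shape & Condition\\ \hline
$\shU$ & $L=R$, $v_L=0$, and $\bullet_L$ survives\\
$\shL$ & $v_R=-1$, and $\bullet_R$ is the only survivor in $I$\\
$\shR$ & $v_L=+1$, and $\bullet_L$ is the only survivor in $I$\\
$\shU\shL$ & $\bullet_L\sim\bullet_R$ and $(v_L,v_R)=(0,-1)$\\
$\shR\shU$ & $\bullet_L\sim\bullet_R$ and $(v_L,v_R)=(+1,0)$\\
$\shR\shL$ & $\bullet_L\sim\bullet_R$ and $(v_L,v_R)=(+1,-1)$
\end{tabular}
\end{center}

\begin{definition}
A \emph{pattern} is a sequence $w=(I_k,\Sigma_k)_{1\le k\le S}$, where $I_1,\ldots,I_S$ are intervals that partition $\iinter{1,n}$ from left to right and $\Sigma_1,\ldots,\Sigma_S$ are shapes, with all shapes $\shL$ coming first and all shapes $\shR$ coming last. The \emph{skyline} is the unique pattern such that every $I_k$ is a block of shape $\Sigma_k$.
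\end{definition}

Existence and uniqueness follow from (F1). One must cut after each left-moving survivor and before each right-moving survivor, and then split the remaining middle part into static survivors and intervals spanned by outermost pairs (Figure~\ref{fig:sky}).

This is the skyline of~\cite[Definition 1]{HT}. There, instead of ordering the shapes, one asks of a pair $\bullet_L\sim\bullet_R$ spanning a block that no particle reach $x_L$ from the left or $x_R$ from the right. By (F2), the outermost pairs of the middle part have this property. No other pair does, since an enclosing pair or a moving survivor passes over it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[gray] (0,0)--(12.4,0);
\foreach \x in {0.6,1.1,2,2.7,3.6,4.3,5,6.2,6.8,8,8.7,9.7,10.4}
  \fill (\x,0) circle (0.05);
\draw (0.6,0)--(1.1,0.5)--(1.1,0);
\draw (6.2,0)--(6.2,0.6)--(6.8,0);
\draw[very thick,->] (2,0)--(0.2,1.8);
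\draw[very thick] (2.7,0)--(2.7,0.9)--(3.6,0);
\draw[very thick,->] (4.3,0)--(4.3,1.8);
\draw[very thick] (5,0)--(6.5,1.5)--(8,0);
\draw[very thick] (8.7,0)--(9.7,1)--(9.7,0);
\draw[very thick,->] (10.4,0)--(12.2,1.8);
\draw (0.45,-0.25)--node[below]{$\shL$}(2.15,-0.25);
\draw (2.55,-0.25)--node[below]{$\shU\shL$}(3.75,-0.25);
\draw (4.15,-0.25)--node[below]{$\shU$}(4.45,-0.25);
\draw (4.85,-0.25)--node[below]{$\shR\shL$}(8.15,-0.25);
\draw (8.55,-0.25)--node[below]{$\shR\shU$}(9.85,-0.25);
\draw (10.25,-0.25)--node[below]{$\shR$}(10.55,-0.25);
\end{tikzpicture}
\caption{A skyline with one block of each shape. Time runs upwards.}\label{fig:sky}
\end{figure}

\subsection{Main results and organization of the paper}
Section~\ref{sec:proof} contains the new proof of the following theorem, which is~\cite[Theorem 1]{HT}.

\begin{theorem}[Haslegrave and Tournier]\label{thm:main}
Let $n\ge1$ and $p\in[0,1]$. The skyline has the same law for all $\ell\in(0,\infty)^n$.
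\end{theorem}

The first proof in~\cite{HT} has the merit of also computing this law. Section~\ref{sec:explicit}, which is not needed for Theorem~\ref{thm:main}, shows that the present one does too. Let $q_n(\Sigma)$ be the probability that the skyline of $n$ particles consists of a single block, of shape $\Sigma$.

\begin{corollary}\label{cor:law}
Every pattern $w=(I_k,\Sigma_k)_k$ satisfies $\PP(\sky=w)=\prod_kq_{|I_k|}(\Sigma_k)$. The series $\sum_{n\ge1}q_n(\Sigma)z^n$ equals $pz$ for $\shU$, $f$ for $\shL$ and $\shR$, $pzf$ for $\shU\shL$ and $\shR\shU$, and $g$ for $\shR\shL$, where the power series $f$ and $g$ are determined by
\begin{equation}\label{eq:fg}
2f=z\bigl(1+f^2-p(1-f^2)^2\bigr),\qquad 2g=zf\,(1-p-pf^2).
\end{equation}
\end{corollary}

Taking coefficients in~\eqref{eq:fg} gives the recursions of~\cite[Proposition 4]{HT}. As pointed out in~\cite{HST}, the equation for $f$ is enough to recover the phase transition~\cite[Theorem 1]{HST}. In the form in which we obtain that equation, this takes a few lines.

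\begin{corollary}\label{cor:phase}
With random lengths, $\PP(A<\infty)$ equals $1$ if $p\le1/4$, and $p^{-1/2}-1$ if $p>1/4$.
\end{corollary}

\section{Universality by parity -- Proof of the main theorem}\label{sec:proof}

Let $B(I,\Sigma)$ be the event that, in the system restricted to the interval $I$, the whole of $I$ is a block of shape $\Sigma$. We first check that blocks can be examined separately. This statement is deterministic.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[a)]
\item For every pattern $w=(I_k,\Sigma_k)_k$, we have $\{\sky=w\}=\bigcap_kB(I_k,\Sigma_k)$.
\item For $n\ge2$, we have $B(\iinter{1,n},\shU\shL)=B(\{1\},\shU)\cap B(\iinter{2,n},\shL)$, and symmetrically for $\shR\shU$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The inclusion $\subset$ follows from (F3). Conversely, assume that every $B(I_k,\Sigma_k)$ holds, and superimpose the evolutions of the restricted systems. If particles from different intervals never meet, the result is the evolution of the full system, whose skyline is therefore $w$.

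Suppose then that $\bullet_a$ meets $\bullet_b$, where $a\in I_j$, $b\in I_k$ and $j<k$. By (F2), only moving survivors leave the segment spanned by the starting points of their own interval. So $\bullet_a$ is a right-moving survivor or $\bullet_b$ is a left-moving survivor; by symmetry, say the latter. Then $\Sigma_k=\shL$, and hence $\Sigma_j=\shL$ because $w$ is a pattern. The last particle of $I_j$ thus moves left forever. It stays strictly to the left of $\bullet_b$, and $\bullet_a$ is never to its right, a contradiction.

b) A static $\bullet_1$ has no effect on the other particles until one of them reaches $x_1$, and these two then annihilate each other. By (F2), its partner, if any, is therefore the first left-moving survivor of the system restricted to $\iinter{2,n}$. By (F1), this is $\bullet_n$ if and only if $v_n=-1$ and $\bullet_n$ is the only survivor of that system.
\end{proof}

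\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p$, and call a quantity \emph{universal} if it does not depend on $\ell$. We use induction on $n$. For $n=1$ the skyline is determined by $v_1$, so let $n\ge2$.

Set aside the three patterns made of a single block of shape $\shL$, $\shR$ or $\shR\shL$. A single block of shape $\shU$ is impossible. For every other pattern $w$, Lemma~\ref{lem:blocks} writes $\{\sky=w\}$ in the form $\bigcap_kB(I_k,\Sigma_k)$, where the $I_k$ partition $\iinter{1,n}$ into \emph{at least two} intervals. Condition on the sets $\sigma(I_k)$. Up to translation, the restricted systems are then independent, and the $k$th is a copy of the model with $|I_k|<n$ particles and lengths $(\ell_i)_{i\in\sigma(I_k)}$. By induction these lengths do not matter, so
\begin{equation}\label{eq:product}
\PP\Bigl(\bigcap_kB(I_k,\Sigma_k)\Bigr)=\prod_kq_{|I_k|}(\Sigma_k)
\end{equation}
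is universal. Since the probabilities of all patterns sum to $1$, it follows that
\begin{equation}\label{eq:three}
q_n(\shL)+q_n(\shR)+q_n(\shR\shL)\quad\text{is universal.}
\end{equation}

Particles disappear two at a time. A block of shape $\shL$ or $\shR$ has one survivor, hence odd size, while a block of shape $\shR\shL$ has none, hence even size.

If $n$ is even, the first two terms of~\eqref{eq:three} vanish, so the third is universal.

If $n$ is odd, the third term vanishes, and the first two are equal by reflection. Indeed, replacing each $(v_i,s_i)$ by $(-v_{n+1-i},-s_{n+1-i})$ and reversing the list $\sigma(2),\ldots,\sigma(n)$ preserves the law of $(v,s,\sigma)$, and turns the evolution into its mirror image. Each of the two terms is thus half of a universal sum. This completes the induction.
\end{proof}

\begin{remark}
The symmetry of the velocity distribution is used only in the last paragraph. Without it, the proof shows that the least $n$ at which universality fails must be odd, and that for this $n$ only $q_n(\shL)$ and $q_n(\shR)$ depend on $\ell$, their sum being universal. This agrees with the failure at $n=5$ exhibited in~\cite[Section 5]{HT}.
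\end{remark}

\section{Explicit distributions -- Proof of the corollaries}\label{sec:explicit}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
The product formula is Lemma~\ref{lem:blocks}~a) combined with~\eqref{eq:product}. Define the formal series $f=\sum_nq_n(\shL)z^n$ and $g=\sum_nq_n(\shR\shL)z^n$. The series of $\shU$ is $pz$, that of $\shR$ is $f$ by reflection, and those of $\shU\shL$ and $\shR\shU$ are $pzf$ by Lemma~\ref{lem:blocks}~b) and~\eqref{eq:product}. By parity, $f$ is odd and $E=2pzf+g$ is even.

A pattern is a string of shapes $\shL$, followed by a string of shapes among $\shU$, $\shU\shL$, $\shR\shU$, $\shR\shL$, followed by a string of shapes $\shR$. For each $n$ the probabilities of the patterns sum to $1$, so
\[
\frac1{1-z}=\frac1{1-f}\cdot\frac1{1-pz-E}\cdot\frac1{1-f},
\]
that is,
\begin{equation}\label{eq:factor}
(1-f)^2(1-pz-E)=1-z.
\end{equation}
Changing $z$ to $-z$ gives $(1+f)^2(1+pz-E)=1+z$. Eliminating $E$, we obtain
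\begin{equation}\label{eq:key}
\frac{1+z}{(1+f)^2}-\frac{1-z}{(1-f)^2}=2pz,
\end{equation}
which is the first equation of~\eqref{eq:fg} once denominators are cleared. The even and odd parts of~\eqref{eq:factor} read
\[
g=f^2(1-E)\qquad\text{and}\qquad 2f(1-E)=z(1-p-pf^2),
\]
and together they give the second equation. Finally, \eqref{eq:fg} expresses each coefficient of $f$ and $g$ in terms of earlier coefficients of $f$, so it determines both series.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
If $v_n=-1$, particles of larger index cannot catch up with $\bullet_n$, so they do not affect $\bullet_1,\ldots,\bullet_n$ while $\bullet_n$ lives. As in the proof of Lemma~\ref{lem:blocks}~b), it follows that $\{A=n\}=B(\iinter{1,n},\shL)$. The law of $(\ell_1,\ldots,\ell_n)$ is unchanged by an independent uniform shuffle, so Theorem~\ref{thm:main} gives $\PP(A=n)=q_n(\shL)$.

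Put $r=\PP(A<\infty)$. For $0<z<1$ the series $f$ converges and $0\le f(z)<1$, so~\eqref{eq:key} holds numerically; moreover $f(z)\to r$ as $z\uparrow1$. The term subtracted in~\eqref{eq:key} is nonnegative, and it tends to $0$ if $r<1$. Hence
\[
p(1+r)^2\le1,\qquad\text{with equality if }r<1.
\]
If $p>1/4$, the inequality forces $r<1$, and so $r=p^{-1/2}-1$. If $p\le1/4$, equality cannot hold with $r<1$, and so $r=1$.
\end{proof}

\end{document}
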